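\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Borel Colorings of Graphs Generated by Finitely Many Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite graph whose edges are given by $n$ maps of the vertex set to itself has chromatic number at most $2n+1$. Kechris, Solecki and Todorcevic asked in 1999 whether the same bound holds for Borel colorings of a graph generated by $n$ Borel maps, provided that some finite number of colors suffices. The best general bound so far, due to Palamourdas, is quadratic in $n$.

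We show that $O(n^{3/2}\log^6 n)$ colors are enough. This follows from a result on weighted digraphs: $m$ colors can be assigned in a Borel way so that each vertex sends only an $O(m^{-2/3}\log^4 m)$ fraction of its weight to its own color class. In contrast, no rule that inspects a forward neighborhood of bounded radius can bring this fraction below order $m^{-1/2}$. The proof equips the vertices with orderings of the colors that have short common subsequences, and the exponent that we obtain for this auxiliary problem is best possible.
\end{abstract}

\maketitle

\section{Introduction}

One of the simplest facts in graph coloring is that a finite digraph with all out-degrees at most $n$ has a proper vertex coloring with $2n+1$ colors. Indeed, every subgraph has a vertex of degree at most $2n$, and this vertex can be colored last. Regular tournaments show that the bound is sharp. By compactness it also holds for infinite digraphs, but the coloring obtained in this way need not be definable in any reasonable sense.

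Here we look for Borel colorings. A \emph{Borel graph} $\GG=(V,\BB,E)$ consists of a standard Borel space $(V,\BB)$ and a symmetric irreflexive Borel relation $E$ on it. Its \emph{Borel chromatic number} $\chi_\BB(\GG)$ is the least number of Borel independent sets that cover $V$. The graph \emph{generated} by Borel maps $f_1,\dots,f_n:V\to V$ joins $x$ to $f_i(x)$ whenever these two points are distinct. (Partial maps are included, by setting $f_i(x):=x$ outside the domain.)

Graphs generated by partial injections have bounded degree. This is the setting of Cs\'oka, Lippner and Pikhurko~\cite{CLP}, whose \emph{graphings} are generated by measure-preserving partial injections. There the fate of the classical coloring bounds is by now well understood. Let $d$ be the maximum degree. For vertices, Kechris, Solecki and Todorcevic~\cite{KST} proved that $\chi_\BB(\GG)\le d+1$; thus $2n+1$ colors suffice for $n$ injections. For edges, Marks~\cite{Marks} showed that a Borel coloring may need $2d-1$ colors. After discarding a null set, this was brought down for graphings to $d+O(\sqrt d)$ in~\cite{CLP} and to Vizing's bound $d+1$ by Greb\'ik and Pikhurko~\cite{GP}. Greb\'ik~\cite{Grebik} extended the last result to arbitrary Borel probability measures.

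Without injectivity the degrees may be unbounded, or even uncountable, and already the vertex problem is open. First of all, finitely many colors need not be enough.

\begin{example}
Let $V$ consist of the infinite subsets of $\mathbb N$ and let $f(x):=x\setminus\{\min x\}$. By the Galvin--Prikry theorem, every finite Borel coloring of $V$ is constant on the infinite subsets of some $x\in V$. So $x$ and $f(x)$ get the same color.
\end{example}

Kechris, Solecki and Todorcevic proved that for one map the Borel chromatic number is either infinite or at most $3$, and they posed the following question.

\begin{problem}[\cite{KST}]\label{pr:KST}
Let $\GG$ be generated by $n$ Borel maps and let $\chi_\BB(\GG)$ be finite. Is it true that $\chi_\BB(\GG)\le 2n+1$?
\end{problem}

Palamourdas~\cite{Pal} answered this positively for $n=2$ and for commuting maps without fixed points. In general he proved a bound of order $n^2$; see also~\cite{MP} and the survey~\cite{KM}. Two relaxations were settled very recently. Pelayo G\'omez~\cite{PG} showed that $2n+1$ colors suffice for measurable colorings, and a simpler proof was found by Bernshteyn, Hou, Shinko and Weilacher~\cite{BHSW}. Chen~\cite{Chen} obtained Borel $(2n+1)$-colorings when the degrees are bounded. For Problem~\ref{pr:KST} itself, as far as we know, the quadratic order of magnitude has not been improved. Our main result lowers the exponent.

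\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. If $\GG$ is generated by $n\ge2$ Borel maps and $\chi_\BB(\GG)$ is finite, then
\[
\chi_\BB(\GG)\le C\,n^{3/2}\log^6 n .
\]
\end{theorem}

We derive Theorem~\ref{th:main} from a more general statement, in which the arcs have weights and the out-degrees are arbitrary.

\begin{definition}\label{df:weighted}
A \emph{weighted digraph} on a standard Borel space $(V,\BB)$ is a family $w=(w_x)_{x\in V}$ of finite measures on $(V,\BB)$ such that $x\mapsto w_x(Y)$ is Borel for each $Y\in\BB$. Write $|w_x|:=w_x(V)$. A Borel coloring $c$ of $V$ has \emph{defect} at most $\delta$ if
\[
w_x\{y: c(y)=c(x)\}\le \delta\,|w_x|\qquad\text{for every }x\in V.
\]
Call $w$ \emph{finitely colorable} if some Borel coloring with finitely many colors has defect~$0$.
\end{definition}

For two orderings $\sigma,\sigma'$ of a finite set, let $\lcs(\sigma,\sigma')$ be the length of their longest common subsequence.

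\begin{definition}\label{df:params}
Let $\delta(m)$ be the infimum of those $\delta$ for which every finitely colorable weighted digraph has a Borel $m$-coloring of defect at most $\delta$.

Let $\lambda(m)$ be the infimum of those $\lambda$ for which every finitely colorable weighted digraph $w$ admits a Borel assignment $x\mapsto\sigma_x$ of orderings of $\{1,\dots,m\}$ such that
\[
\int\lcs(\sigma_x,\sigma_y)\dd w_x(y)\le\lambda\,|w_x|\qquad\text{for every }x\in V.
\]
\end{definition}

\begin{theorem}\label{th:weighted}
Let $m\ge1$ and $T:=200(1+\log m)$. Then
\[
\delta(m)\le T^4m^{-2/3}\qquad\text{and}\qquad \lambda(m)\le T^6m^{1/3}.
\]
\end{theorem}

The two bounds are proved together. Orderings give colorings: each vertex runs through its own ordering and moves on whenever too much of its weight sits on its current color. An out-neighbor can contribute to such moves only along a common subsequence. Conversely, we build good orderings out of good colorings and orderings of smaller sets, using quadratic polynomials over a finite field.

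Three ingredients come from earlier work. The process of moving along words, and its analysis by common subsequences, appear for finitely many players in the ``musical chairs'' game of Afek, Babichenko, Feige, Gafni, Linial and Sudakov~\cite{ABFGLS}. The algebraic identity behind our orderings was used by Beame, Blais and Huynh-Ngoc~\cite{BBH} to construct small families of permutations without long common subsequences. The induction starts from the color reduction of Linial~\cite{Linial}, in the defective form due to Kuhn~\cite{Kuhn}.

\begin{remark}
We do not settle Problem~\ref{pr:KST}, and the constant $C$ is too large for Theorem~\ref{th:main} to say anything new about small $n$. Moreover, $\lambda(m)\ge m^{1/3}$ (Proposition~\ref{pr:triangle}). So the second bound of Theorem~\ref{th:weighted} is optimal up to the logarithmic factor, and a linear bound cannot come from a better estimate of $\lambda(m)$.

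On the other hand, the exponent $2/3$ is out of reach for local rules. By Proposition~\ref{pr:local}, a rule that looks a bounded number of steps forward has defect $\Omega(m^{-1/2})$, which is the order corresponding to $n^2$ colors. In our coloring, a chain of moves can travel arbitrarily far.
\end{remark}

Sections~\ref{se:notation} and~\ref{se:basic} contain notation and two basic lemmas. Section~\ref{se:induction} states the inductive step and deduces Theorems~\ref{th:weighted} and~\ref{th:main} from it. The step itself is proved in Section~\ref{se:step}, and the lower bounds in Section~\ref{se:lower}. Section~\ref{se:application} applies our orderings to a conjecture of Bukh and Zhou on random permutations.

\section{Some notation}\label{se:notation}

We write $[k]:=\{1,\dots,k\}$, and all logarithms are natural. For a prime $q$, we identify the field $\FF_q$ with $\{0,\dots,q-1\}$ whenever we compare its elements by size.

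A \emph{word} over a finite alphabet $\Omega$ is a sequence of \emph{distinct} letters of $\Omega$. The $i$-th letter of a word $W$ is $W(i)$. An \emph{ordering} of $\Omega$ is a word containing every letter. The notation $\lcs(W,W')$ applies to arbitrary words.

We will need the standard estimate for independent uniformly random orderings $\sigma,\sigma'$ of $[m]$. A given $t$-set is ordered in the same way by both with probability $1/t!$. Taking $t:=\lfloor10\sqrt m\rfloor+1$, we get
\begin{equation}\label{eq:random}
\mathbf{Pr}\big(\lcs(\sigma,\sigma')>10\sqrt m\,\big)\le\binom mt\frac1{t!}\le\Big(\frac{e^2m}{t^2}\Big)^t\le e^{-20\sqrt m}<m^{-2}.
\end{equation}

\section{Basic properties of weighted digraphs}\label{se:basic}

The function $\delta$ is non-increasing. The function $\lambda$ is non-decreasing, since deleting letters does not lengthen common subsequences.

Let $w$ be a weighted digraph, let $g$ be a Borel map from $V$ to a finite set $S$, and let $\kappa:S\times S\to[0,\infty)$. Then
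\[
w'_x(Y):=\int_Y\kappa(g(x),g(y))\dd w_x(y)=\sum_{s\in S}\kappa(g(x),s)\,w_x\big(Y\cap g^{-1}(s)\big)
\]
is a Borel function of $x$ for each $Y\in\BB$. So $w'$ is a weighted digraph, which we call a \emph{reweighting} of $w$. A coloring of defect $0$ for $w$ has defect $0$ for $w'$ too. Hence every reweighting of a finitely colorable weighted digraph is finitely colorable.

All maps on $V$ constructed below have finite range and are defined by comparing finite sums of the above form, with ties broken by a fixed order. Therefore they are Borel.

The first lemma turns words into colors.

\begin{lemma}\label{lm:words}
Let $w$ be a weighted digraph and let $x\mapsto W_x$ be a Borel assignment of words of the same length $\ell\ge1$ over a finite alphabet $\Omega$. Then there is a Borel coloring $c:V\to\Omega$ such that, for every $x\in V$,
\[
w_x\{y:c(y)=c(x)\}\le h(x):=\frac1\ell\int\lcs(W_x,W_y)\dd w_x(y).
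\]
\end{lemma}

\begin{proof}
We define positions $p_t:V\to[\ell]$ for $t=0,1,\dots$ and put $c_t(x):=W_x(p_t(x))$. Start with $p_0\equiv1$. Call $x$ \emph{overloaded} at time $t$ if
\[
w_x\{y:c_t(y)=c_t(x)\}>h(x).
\]
If $x$ is overloaded and $p_t(x)<\ell$, let $p_{t+1}(x):=p_t(x)+1$. Otherwise let $p_{t+1}(x):=p_t(x)$.

We claim that no vertex is ever overloaded at position $\ell$. Suppose that $x$ is. Then there are times $t_1<\dots<t_\ell$ such that at time $t_i$ the vertex $x$ is at position $i$ and is overloaded. For $y\in V$ let
\[
I(y):=\{i\in[\ell]: c_{t_i}(y)=W_x(i)\}.
\]
The position of $y$ never decreases, and the letters $W_x(i)$ are distinct. So the letters $W_x(i)$ with $i\in I(y)$ form a common subsequence of $W_x$ and $W_y$. It follows that
\[
\ell\,h(x)<\sum_{i=1}^\ell w_x\{y:i\in I(y)\}=\int|I(y)|\dd w_x(y)\le\ell\,h(x),
\]
a contradiction.

For each $x$, the sequence $p_t(x)$ is eventually constant. Let $c(x)$ be the final value of $c_t(x)$. By the claim, $x$ is never overloaded once it has reached its final position. If $c(y)=c(x)$, then $c_t(y)=c_t(x)$ for all large $t$. Fatou's lemma now gives the required inequality.
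\end{proof}

The second lemma provides the base of the induction. This is where finite colorability is used.

\begin{lemma}\label{lm:base}
For every $m\ge1$ we have $\delta(m)\le12/\sqrt m$ and $\lambda(m)\le22\sqrt m$.
\end{lemma}

\begin{proof}
The first bound is trivial for $m<4$. Otherwise take a power of two $p\ge2$ with $\sqrt m/2<p\le\sqrt m$, and let $p_i:=p^{2^i}$. Given a finitely colorable $w$, there is $N$ such that $w$ has a Borel coloring $c_N$ of defect $0$ with $p_N^2$ colors. We define colorings $c_{N-1},\dots,c_0$ in turn, where $c_i$ has $p_i^2$ colors.

The coloring $c_{i+1}$ has $p_i^4$ colors. So we may regard the color of $x$ as a polynomial $g_x$ of degree at most $3$ over $\FF_{p_i}$. Two distinct polynomials of this kind agree in at most three points. By averaging, there is $z=z(x)\in\FF_{p_i}$ such that
\[
w_x\{y: g_y\ne g_x\text{ and }g_y(z)=g_x(z)\}\le 3\,|w_x|/p_i .
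\]
Let $c_i(x):=\big(z(x),g_x(z(x))\big)$. If $c_i(y)=c_i(x)$, then $g_y$ and $g_x$ agree at $z(x)$. Thus the defect grows by at most $3/p_i$ in this step. The coloring $c_0$ has $p^2\le m$ colors and defect at most
\[
\sum_{i\ge0}\frac3{p_i}\le\frac3{p-1}\le\frac6p\le\frac{12}{\sqrt m}.
\]

For the second bound, \eqref{eq:random} and the union bound give $m$ orderings of $[m]$ such that any two of them have $\lcs$ at most $10\sqrt m$. Assign them to the color classes of an $m$-coloring of small defect. This shows that $\lambda(m)\le10\sqrt m+m\,\delta(m)\le22\sqrt m$.
\end{proof}

\section{The main induction}\label{se:induction}

The inductive step consists of the following two inequalities.

\begin{theorem}\label{th:step}
Let $q\ge10^4$ be a prime and let $m$ be an integer with $q^2\le m\le q^3$. Then
\begin{align}
\delta(m)&\le\frac{8q\log q}{m}+\frac{2\,\delta(q^2)\,\lambda(q)}{q},\label{eq:delta}\\
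\lambda(m)&\le8q\log q+\frac{4m\,\delta(q)\,\lambda(q)^2}{q^2}.\label{eq:lambda}
\end{align}
\end{theorem}

In both inequalities we will take $q$ slightly larger than $m^{1/3}$. The extra factor makes the second term small enough to absorb the losses inherited from the smaller instances.

\begin{proof}[Proof of Theorem~\ref{th:weighted}]
We use induction on $m$. Since $200(1+\log m)$ increases with $m$, we may assume that
\[
\delta(m')\le T^4(m')^{-2/3}\quad\text{and}\quad\lambda(m')\le T^6(m')^{1/3}\qquad\text{for all }m'<m,
\]
where $T=200(1+\log m)$.

First consider $\delta(m)$. If $m^{1/6}\le4T^3$, then Lemma~\ref{lm:base} gives
\[
\delta(m)\le12\,m^{1/6}m^{-2/3}\le48\,T^3m^{-2/3}\le T^4m^{-2/3}.
\]
Otherwise use Bertrand's postulate to pick a prime $q$ with $2T^3m^{1/3}\le q\le4T^3m^{1/3}$. Then $q\ge10^4$, $q^2<m\le q^3$ and $\log q\le T/200$. By~\eqref{eq:delta},
\[
\delta(m)\le\frac{8q\log q}m+\frac{2T^{10}}{q^2}\le\Big(\frac{32}{200}+\frac12\Big)T^4m^{-2/3}\le T^4m^{-2/3}.
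\]

Next consider $\lambda(m)$. If $m^{1/6}\le6T^5$, then Lemma~\ref{lm:base} gives
\[
\lambda(m)\le22\,m^{1/6}m^{1/3}\le132\,T^5m^{1/3}\le T^6m^{1/3}.
\]
Otherwise pick a prime $q$ with $3T^5m^{1/3}\le q\le6T^5m^{1/3}$. Again $q\ge10^4$, $q^2<m\le q^3$ and $\log q\le T/200$. By~\eqref{eq:lambda},
\[
\lambda(m)\le8q\log q+\frac{4mT^{16}}{q^2}\le\Big(\frac{48}{200}+\frac49\Big)T^6m^{1/3}\le T^6m^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f_1,\dots,f_n$ generate $\GG$, and let $w_x$ be the counting measure on $\{f_1(x),\dots,f_n(x)\}\setminus\{x\}$. This is a weighted digraph with $|w_x|\le n$. It is finitely colorable because $\chi_\BB(\GG)$ is finite.

Let $m:=\lfloor Cn^{3/2}\log^6n\rfloor$. If $C$ is a large enough constant, then Theorem~\ref{th:weighted} gives $\delta(m)<1/n$ for all $n\ge2$. Hence there is a Borel $m$-coloring in which each vertex has fewer than one out-neighbor of its own color. This coloring is proper.
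\end{proof}

\section{Proof of Theorem~\ref{th:step}}\label{se:step}

Our letters will be quadratic polynomials $u$ over $\FF_q$. A vertex picks a point $j\in\FF_q$, groups the letters by the value $u(j)$, and sorts each group roughly by the derivative $u'(j)$. When $u(i)$ and $u(j)$ are fixed for some $i\ne j$, so is $u'(i)+u'(j)$. Therefore groups that belong to different points order their common letters in nearly opposite ways, however the remaining choices are made. This leaves those choices free for dealing, by induction, with the out-neighbors that picked the same point.

\subsection{The alphabet}\label{se:alphabet}

Let $q$ be a prime, let $s\in[q]$, and put $B:=\lfloor q/s\rfloor$. By a \emph{progression} we mean a subset of $\FF_q$ of the form
\[
\{\alpha+z\beta: z\in\mathbb Z,\ |z|\le B-1\},\qquad\text{where }\alpha,\beta\in\FF_q\text{ and }\beta\ne0.
\]
For $A\subseteq\FF_q$, let $L(A)$ be the largest size of the intersection of $A$ with a progression.

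\begin{lemma}\label{lm:A}
If $q\ge10^4$, then there is $A\subseteq\FF_q$ with $|A|=s$ and $L(A)\le2\log q$.
\end{lemma}

\begin{proof}
Let $t:=\lceil2\log q\rceil$, so that $t\ge2e^2$. Let $A$ be a uniformly random $s$-subset of $\FF_q$. It contains a given $t$-set with probability at most $(s/q)^t\le B^{-t}$. So it meets a given progression in at least $t$ points with probability at most
\[
\frac{(2B)^t}{t!}\,B^{-t}\le\Big(\frac{2e}t\Big)^t\le e^{-t}\le q^{-2}.
\]
There are fewer than $q^2$ progressions. Hence some choice of $A$ has $L(A)\le t-1$.
\end{proof}

Now fix any $s$-set $A\subseteq\FF_q$. Our alphabet is the set of formal polynomials
\[
\Omega:=\{aX^2+bX+c: a\in A,\ b,c\in\FF_q\},\qquad|\Omega|=q^2s .
\]
For each $j\in\FF_q$, the map sending $u=aX^2+bX+c$ to $(a,u(j),u'(j))$ is a bijection from $\Omega$ onto $A\times\FF_q\times\FF_q$.

\subsection{Words and orderings}\label{se:construction}

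Split $\{0,\dots,q-1\}$ into $r:=\lceil q/B\rceil$ consecutive intervals $I_1,\dots,I_r$, listed in increasing order, each with at most $B$ elements. Since $B\ge q/(2s)$, we have $r\le2s$.

For $j,v\in\FF_q$, define the \emph{slab}
\[
S_{j,v}:=\{u\in\Omega:u(j)=v\}.
\]
It has $qs$ letters. For $h\in[r]$, its $h$-th \emph{block} consists of those $u\in S_{j,v}$ with $u'(j)\in I_h$. A block has at most $sB\le q$ letters. Fix an injection of each block into $[q]$. In this way, an ordering $\tau$ of $[q]$ induces an ordering of every block.

Let $W(j,v,\tau)$ be the word of length $qs$ that lists the blocks of $S_{j,v}$ in the order $h=1,\dots,r$, each block being ordered by $\tau$. For an ordering $\rho$ of $\FF_q$, let $\sigma(j,\rho,\tau)$ be the ordering of $\Omega$ obtained by concatenating the words $W(j,v,\tau)$ as $v$ runs through $\rho$.

\begin{lemma}\label{lm:lcs}
Let $i,j,v,\tilde v\in\FF_q$ with $i\ne j$. For all orderings $\tau,\tilde\tau$ of $[q]$ and $\rho,\tilde\rho$ of $\FF_q$, the following hold.
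\begin{enumerate}
\item $\lcs\big(W(i,v,\tau),W(j,\tilde v,\tilde\tau)\big)\le2L(A)$.
\item $\lcs\big(W(j,v,\tau),W(j,\tilde v,\tilde\tau)\big)$ is $0$ if $v\ne\tilde v$, and is at most $r\lcs(\tau,\tilde\tau)$ if $v=\tilde v$.
\item $\lcs\big(\sigma(i,\rho,\tau),\sigma(j,\tilde\rho,\tilde\tau)\big)\le4qL(A)$.
\item $\lcs\big(\sigma(j,\rho,\tau),\sigma(j,\tilde\rho,\tilde\tau)\big)\le r\lcs(\rho,\tilde\rho)\lcs(\tau,\tilde\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part~1, let $g:=(v-\tilde v)/(i-j)\in\FF_q$. A letter $u=aX^2+bX+c$ common to the two words has $u(i)=v$ and $u(j)=\tilde v$. So $g=a(i+j)+b$, and $u$ is determined by $a$. Furthermore,
\begin{equation}\label{eq:trapezoid}
u'(i)=g+(i-j)a\qquad\text{and}\qquad u'(j)=g-(i-j)a\qquad\text{in }\FF_q.
\end{equation}
View $u'(i)$ and $u'(j)$ as integers in $\{0,\dots,q-1\}$. By~\eqref{eq:trapezoid}, their sum is congruent to $2g$ modulo $q$, so it takes at most two values.

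Take a common subsequence and keep only the letters with one given value of this sum. It suffices to show that at most $L(A)$ letters remain. Let $u_0$ be the first of them, with coefficient $a_0$ at $X^2$, and let $u$ be any of them. In both words, the block of $u$ does not precede the block of $u_0$. Hence
\[
u'(i)\ge u_0'(i)-(B-1)\qquad\text{and}\qquad u'(j)\ge u_0'(j)-(B-1).
\]
Since $u'(i)+u'(j)=u_0'(i)+u_0'(j)$, we get $|u'(i)-u_0'(i)|\le B-1$. By~\eqref{eq:trapezoid}, the coefficient $a$ of $u$ lies in the progression with $\alpha=a_0$ and $\beta=1/(i-j)$. As $a$ belongs to $A$ and determines $u$, Part~1 follows.

In Part~2, the slabs are disjoint if $v\ne\tilde v$. If $v=\tilde v$, then the two words consist of the same $r$ blocks, and a common subsequence has at most $\lcs(\tau,\tilde\tau)$ letters in each block.

For Part~3, associate with a letter $u$ the position of $u(i)$ in $\rho$ and the position of $u(j)$ in $\tilde\rho$. Along a common subsequence both positions are non-decreasing, so at most $2q-1$ different pairs of positions occur. By Part~1, each pair accounts for at most $2L(A)$ letters.

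For Part~4, the distinct values $u(j)$ along a common subsequence form a common subsequence of $\rho$ and $\tilde\rho$. By Part~2, each value accounts for at most $r\lcs(\tau,\tilde\tau)$ letters.
\end{proof}

\subsection{Choosing the parameters at each vertex}

We can now prove Theorem~\ref{th:step}. Let $w$ be a finitely colorable weighted digraph. Fix reals $\delta_1>\delta(q)$, $\delta_2>\delta(q^2)$ and $\lambda_1>\lambda(q)$. It is enough to prove \eqref{eq:delta} and~\eqref{eq:lambda} with these numbers in place of $\delta(q)$, $\delta(q^2)$ and $\lambda(q)$.

\medskip\noindent\emph{Proof of~\eqref{eq:delta}.}
Let $s:=\lfloor m/q^2\rfloor$. Then $s\in[q]$ and $s\ge m/(2q^2)$. Take $A$ from Lemma~\ref{lm:A}.

Choose a Borel coloring $x\mapsto(j_x,v_x)\in\FF_q\times\FF_q$ of defect at most $\delta_2$. Let $w'_x$ be the restriction of $w_x$ to the color class of $x$. This is a reweighting of $w$, and $|w'_x|\le\delta_2|w_x|$. Applying the definition of $\lambda(q)$ to $w'$, choose orderings $\tau_x$ of $[q]$ in a Borel way so that
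\[
\int\lcs(\tau_x,\tau_y)\dd w'_x(y)\le\lambda_1|w'_x|\le\delta_2\lambda_1|w_x|.
\]

Let $W_x:=W(j_x,v_x,\tau_x)$. We use Part~1 of Lemma~\ref{lm:lcs} for those $y$ with $j_y\ne j_x$, and Part~2 for the others. This gives
\[
\int\lcs(W_x,W_y)\dd w_x(y)\le\big(4\log q+2s\,\delta_2\lambda_1\big)|w_x|.
\]
These words have length $qs$, and the alphabet has $q^2s\le m$ letters. By Lemma~\ref{lm:words}, there is a Borel $m$-coloring of defect at most
\[
\frac{4\log q+2s\,\delta_2\lambda_1}{qs}\le\frac{8q\log q}{m}+\frac{2\,\delta_2\lambda_1}{q},
\]
as required.

\medskip\noindent\emph{Proof of~\eqref{eq:lambda}.}
This time let $s:=\lceil m/q^2\rceil$. Then $s\in[q]$ and $s\le2m/q^2$. Again take $A$ from Lemma~\ref{lm:A}. We make three Borel choices in turn.

First, choose a coloring $x\mapsto j_x\in\FF_q$ of defect at most $\delta_1$. Let $w'_x$ be the restriction of $w_x$ to the color class of $x$, so $|w'_x|\le\delta_1|w_x|$.

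Second, apply the definition of $\lambda(q)$ to $w'$. We get orderings $\rho_x$ of $\FF_q$ such that the reweighting
\[
w''_x(Y):=\int_Y\lcs(\rho_x,\rho_y)\dd w'_x(y)
\]
satisfies $|w''_x|\le\lambda_1|w'_x|$.

Third, apply the same definition to $w''$. We get orderings $\tau_x$ of $[q]$ such that
\[
\int\lcs(\rho_x,\rho_y)\lcs(\tau_x,\tau_y)\dd w'_x(y)\le\lambda_1|w''_x|\le\delta_1\lambda_1^2\,|w_x|.
\]

Let $\sigma_x:=\sigma(j_x,\rho_x,\tau_x)$. By Parts~3 and~4 of Lemma~\ref{lm:lcs},
\[
\int\lcs(\sigma_x,\sigma_y)\dd w_x(y)\le\big(8q\log q+2s\,\delta_1\lambda_1^2\big)|w_x|\le\Big(8q\log q+\frac{4m\,\delta_1\lambda_1^2}{q^2}\Big)|w_x|.
\]
The alphabet has $q^2s\ge m$ letters. Restricting all orderings to a fixed set of $m$ letters completes the proof of Theorem~\ref{th:step}.\qed

\section{Lower bounds}\label{se:lower}

\subsection{Orderings}

The following argument is due to Beame and Huynh-Ngoc~\cite{BH}.

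\begin{propo}\label{pr:triangle}
For every $m\ge1$ we have $\lambda(m)\ge m^{1/3}$.
\end{propo}

\begin{proof}
Consider a directed triangle with unit weights, and any three orderings of $[m]$ at its vertices. For a letter $\alpha$ and each of the three pairs of orderings, record the length of the longest common subsequence that ends in $\alpha$. Any two letters appear in the same order in some two of the three orderings, so they receive different triples. Hence the product of the three values of $\lcs$ is at least $m$, and one of them is at least $m^{1/3}$.
\end{proof}

\subsection{Rules of bounded radius}

Consider a weighted digraph on a finite set, together with a coloring $\ell:V\to[k]$ of defect $0$. We call the values of $\ell$ \emph{labels}. The \emph{$0$-view} of $x$ is $\ell(x)$. The \emph{$(t+1)$-view} of $x$ is the pair consisting of $\ell(x)$ and the image of $w_x$ under the $t$-view map. A \emph{rule of radius $R$} is a function $c$ from $R$-views to $[m]$, and it colors each such digraph in the obvious way.

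The proof of Lemma~\ref{lm:base} gives a rule of defect $O(m^{-1/2})$ whose radius is bounded in terms of $k$. This order of magnitude is optimal.

\begin{propo}\label{pr:local}
Let $k\ge2m$. If a rule of some finite radius has defect at most $\delta$ on all finite weighted digraphs labeled by $[k]$ as above, then $\delta\ge(2m)^{-1/2}$.
\end{propo}

The last step of the proof is the classical product bound for two-party random selection; compare Goldreich, Goldwasser and Linial~\cite{GGL}.

\begin{proof}
Let $c$ be such a rule, of radius $R$, and fix $\varepsilon>0$.

\medskip\noindent\emph{A finite forest of views.}
We build a forest with levels $X_0,\dots,X_{R+1}$, where $X_0:=[k]$. Given $X_t$, choose an integer $N_t\ge(R+1)|X_t|/\varepsilon$ that is divisible by $N_0,\dots,N_{t-1}$. The nodes of $X_{t+1}$ are pairs $(a,\nu)$, where $a\in[k]$ and $\nu$ is a probability measure on $X_t$ whose masses are multiples of $1/N_t$, subject to one further condition.
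\begin{itemize}
\item If $t=0$, we require that $\nu(\{a\})=0$. The parent of $(a,\nu)$ is $a$.
\item If $t\ge1$, we require that $(a,\nu^-)\in X_t$, where $\nu^-$ is the image of $\nu$ under the parent map. The parent of $(a,\nu)$ is $(a,\nu^-)$.
\end{itemize}
By induction on $t$, every node of $X_t$ with $t\le R$ has a child. Also, every node of $X_t$ is the $t$-view of the root of a finite labeled tree, and its parent is the $(t-1)$-view of that root.

\medskip\noindent\emph{A game.}
Fix $a\in[k]$. The \emph{evader} secretly chooses a path $a=x_0,x_1,\dots,x_R$ down the forest and reveals it one node at a time. The \emph{pursuer} chooses a path $y_0,\dots,y_R$ with $y_0\ne a$, selecting $y_t$ after seeing $x_t$. The pursuer wins if $c(y_R)=c(x_R)$.

We claim that, for every mixed strategy of the pursuer, there is a path of the evader against which it wins with probability at most $\delta+\varepsilon$. We construct this path step by step. Given $x_0,\dots,x_t$, let $\nu_t$ be the law of $y_t$. We take $x_{t+1}:=(a,\tilde\nu_t)$, where $\tilde\nu_t$ is the following rounding of $\nu_t$. For $t=0$, round $\nu_0$ to a probability measure on $[k]\setminus\{a\}$ whose masses are multiples of $1/N_0$. For $t\ge1$, split each atom of $\tilde\nu_{t-1}$ among its children in the proportions given by $\nu_t$ (arbitrarily, if $\nu_{t-1}$ vanishes there). Then round to multiples of $1/N_t$, keeping the mass of each parent.

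Step $t$ adds at most $|X_t|/N_t$ to the total variation distance, so $\tilde\nu_R$ is within $\varepsilon$ of $\nu_R$. A vertex with $(R+1)$-view $(a,\tilde\nu_R)$ receives the color $c(x_R)$, and the $R$-views of its out-neighbors are distributed according to $\tilde\nu_R$. Thus $\tilde\nu_R\{y:c(y)=c(x_R)\}\le\delta$, and the claim follows.

By the Minimax Theorem, there is a distribution $\mu_a$ on paths from $a$ against which every strategy of the pursuer wins with probability at most $\delta+\varepsilon$.

\medskip\noindent\emph{Playing two labels against each other.}
Let $\pi_a\in\mathbb R^m$ be the law of the final color under $\mu_a$. By the Cauchy--Schwarz inequality,
\[
\sum_{a\ne b}\langle\pi_a,\pi_b\rangle\ge\frac{k^2}m-k\ge\frac{k^2}{2m}.
\]
So there are $a\ne b$ with $\langle\pi_a,\pi_b\rangle\ge1/(2m)$.

Let two players walk down from $a$ and $b$ to level $R$ in alternate moves, with $a$ starting. They may use only nodes of positive probability under $\mu_a$ and $\mu_b$ respectively. To move \emph{randomly} means to follow one's own distribution, conditioned on the current node. For each position, consider the probability of ending with equal colors in three situations:
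\begin{itemize}
\item $P$, if both players move randomly;
\item $P_a$, if $b$ moves randomly and $a$ plays to maximize this probability;
\item $P_b$, if $a$ moves randomly and $b$ plays to maximize it.
\end{itemize}

We show by backward induction that $P_aP_b\ge P$. At a final position the three numbers are all $0$ or all $1$. If $a$ is to move, and primes denote the values after the move, then
\[
P_aP_b=(\max P_a')\,\mathbf E(P_b')\ge\mathbf E(P_a'P_b')\ge\mathbf E(P')=P.
\]
The case when $b$ is to move is symmetric.

At the initial position, $P=\langle\pi_a,\pi_b\rangle$. Each maximizing player follows a legal pursuer's strategy against the other's distribution, so $P_a,P_b\le\delta+\varepsilon$. Hence $(\delta+\varepsilon)^2\ge1/(2m)$. Since $\varepsilon>0$ was arbitrary, the proposition follows.
\end{proof}

\section{An application}\label{se:application}

Bukh and Zhou~\cite{BZ} conjectured that two independent samples $\sigma,\sigma'$ from any distribution on orderings of $[m]$ satisfy $\mathbf E\lcs(\sigma,\sigma')\ge\sqrt m$. Houdr\'e and Xu~\cite{HX} proved the lower bound $m^{1/3}$. The orderings of Section~\ref{se:construction} show that the latter has the correct order. In the special case needed here they are a randomized form of those in~\cite{BBH}, and we do not know whether this consequence has been observed before.

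\begin{propo}
For every $m$ there is a distribution on orderings of $[m]$ for which $\mathbf E\lcs(\sigma,\sigma')\le250\,m^{1/3}$.
\end{propo}

\begin{proof}
Take a prime $q$ with $m^{1/3}\le q\le2m^{1/3}$, and let $s:=q$ and $A:=\FF_q$. Then $B=1$, $r=q$ and $L(A)=1$. Let $\sigma:=\sigma(j,\rho,\tau)$, where $j$, $\rho$ and $\tau$ are independent and uniformly random.

By~\eqref{eq:random}, two independent uniform orderings of a $q$-set have expected $\lcs$ at most $11\sqrt q$. Two independent copies of $\sigma$ use the same point $j$ with probability $1/q$. Parts~3 and~4 of Lemma~\ref{lm:lcs} now give
\[
\mathbf E\lcs(\sigma,\sigma')\le4q+\frac1q\cdot q\cdot(11\sqrt q\,)^2=125\,q\le250\,m^{1/3}.
\]
It remains to restrict the orderings to $m$ of the $q^3$ letters.
\end{proof}

\end{document}
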